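\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Depth and regularity]{On the depth and the regularity of toric rings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric ring $K[G]$ of a graph $G$ is generated by the quadratic monomials that correspond to its edges. We prove that $\depth K[G]\geq 7$ for every connected non-bipartite graph with at least seven vertices, as conjectured by Hibi, Higashitani, Kimura and O'Keefe. We also prove that the regularity of $K[G]$ is at most $2m-2$ when $G$ has matching number $m\geq 1$, which answers a question of Herzog and Hibi. Both bounds hold over every field, and both are attained.
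\end{abstract}
\maketitle

\section{Introduction}

The depth and the Castelnuovo--Mumford regularity of a graded module determine the size of its Betti table. For a normal toric ring both can be read from the associated cone, by theorems of M. Hochster, V. Danilov and R. Stanley, see \cite[Theorem 6.3.5]{BH}. Without normality they also depend on the lattice points of the cone that the semigroup misses.

Let $K$ be a field and let $G$ be a finite simple graph with a set $V$ of $n$ vertices and a set $E$ of edges. Write $\one_v\in\ZZ^V$ for the unit vector of a vertex $v$. For an edge $e=\{u,v\}$ put $a_e=\one_u+\one_v$, and let $Q(G)\subset\NN^V$ be the monoid generated by these vectors. The \emph{toric ring}, or \emph{edge ring}, of $G$ is
$$K[G]=K[x^a \ |\ a\in Q(G)]=P/I_G,$$
where $P=K[y_e\ |\ e\in E]$ is standard graded and $y_e$ maps to $x^{a_e}$. The \emph{matching number} $\mat(G)$ is the largest number of pairwise disjoint edges. Two odd cycles form an \emph{exceptional pair} if they are vertex disjoint and no edge joins them. Normality was characterized by H. Ohsugi and T. Hibi \cite{OH} and by A. Simis, W. Vasconcelos and R. Villarreal \cite{SVV}:

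\begin{prop}
The toric ring of a connected graph is normal if and only if the graph has no exceptional pair.
\end{prop}

For connected graphs with normal toric ring, J. Herzog and T. Hibi \cite{HH} proved that $\reg K[G]\leq\mat(G)$, and that $\reg K[G]\leq\mat(G)-1$ in the bipartite case. They observed that the first inequality fails without normality, and asked whether the regularity is bounded at all among graphs with a given matching number. T. Hibi, A. Higashitani, K. Kimura and A. O'Keefe \cite{HHKO} showed that every integer between $7$ and $n$ is the depth of the toric ring of a connected non-bipartite graph on $n\geq 7$ vertices. They conjectured that no smaller value occurs. L. Katth\"an \cite{Ka} bounds the depth from above by means of the holes of the semigroup, and H. T. H\`a, S. Kara and A. O'Keefe \cite{HKO} bound the regularity from below by means of induced subgraphs. The two problems ask for bounds in the opposite directions, and we know of no earlier solution of either.

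This article solves both problems. Parts of the argument resemble the work of Ch. Tatakis and A. Thoma \cite{TT} on the universal Gr\"obner basis of $I_G$. They view a primitive walk as a tree of blocks, following \cite{RTT}. They compare binomials by a weight order built block by block, and they bound degrees by counting vertices along the tree. Higher syzygies are not given by walks, and we work with multidegrees and the Gallai--Edmonds decomposition.

Two of our tools have been used in related settings. Matchings in graphs with replicated vertices were applied to powers of edge ideals in \cite{MMV,LT}. Complexes of graphs were stratified by their Gallai--Edmonds decompositions in \cite{LSW,HL}.

Section 2 collects what we need about modules and matchings. In section 3 we bound the depth by the length of a shortest exceptional pair and deduce the conjecture. In section 4 we prove that $\reg K[G]\leq 2\mat(G)-2$, and we extend the degree bound $n-2$ of \cite{TT} from the generators of $I_G$ to its regularity.

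\section{Toric rings of graphs and matchings}

For $a\in\ZZ^V$ and $Y\subset V$ we put $a(Y)=\sum_{v\in Y}a_v$ and $|a|=a(V)$, and $a|_Y$ is the restriction of $a$ to $Y$. The subgraph induced on $Y$ is $G[Y]$. The set of vertices with a neighbor in $Y$ is $N(Y)$; it may meet $Y$. Connected components are identified with their vertex sets.

Our modules are finitely generated $\NN^V$-graded $P$-modules, where $y_e$ has multidegree $a_e$. An element of multidegree $a$ has degree $|a|/2$, so that
$$\reg M=\max\{|b|/2-i\ |\ \mathrm{Tor}^P_i(M,K)_b\neq 0\}.$$
Half-integers cause no difficulty, since every module splits according to the parity of $|a|$. For an exact sequence $0\to M'\to M\to M''\to 0$ we have
\begin{equation}\label{exact}
\begin{split}
\depth M'&\geq\min\{\depth M,\ \depth M''+1\},\\
\reg M'&\leq\max\{\reg M,\ \reg M''+1\}.
\end{split}
\end{equation}
If a module has a finite filtration, its depth is at least the smallest depth of a factor, and its regularity is at most the largest regularity of a factor. Both invariants are additive on tensor products over $K$ of modules in disjoint sets of variables. Neither changes when we adjoin variables that act as zero.

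Let $L$ be the set of all integer points in the real cone spanned by $Q(G)$. Suppose that $G$ is connected and not bipartite, so that this cone has dimension $n$. The ring $K[L]$ is normal and finite over $K[G]$. Write $K[L]=M_0\oplus M_1$, where $M_i$ is spanned by the $x^a$ with $|a|\equiv i \pmod 2$. By \cite[Theorem 6.3.5]{BH}, $K[L]$ is Cohen--Macaulay and its canonical module is spanned by the interior points of $L$. Therefore
\begin{equation}\label{normal}
\begin{split}
\depth M_i&=n,\\
\reg M_i&=n-\min\{|a|/2\ |\ a\in L \text{ interior},\ |a|\equiv i \ (\mathrm{mod}\ 2)\}.
\end{split}
\end{equation}

A graph is \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching. Such a graph is connected, and it is not bipartite unless it is a single vertex. The next two Theorems are the Tutte--Berge formula and the Gallai--Edmonds structure theorem, see \cite[Chapter 3]{LP}.

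\begin{thm}\label{TB}
The number $2\mat(G)$ is the minimum over $X\subset V$ of $n+|X|-o(X)$, where $o(X)$ counts the components of $G-X$ with an odd number of vertices.
\end{thm}

\begin{thm}\label{GE}
Let $D$ be the set of vertices of a graph that are missed by some maximum matching, and let $A=N(D)\setminus D$. Then
\begin{enumerate}
\item the components of the subgraph induced on $D$ are factor-critical,
\item the subgraph induced on the complement of $D\cup A$ has a perfect matching,
\item every nonempty $Y\subset A$ has neighbors in more than $|Y|$ components of the subgraph induced on $D$.
\end{enumerate}
\end{thm}

For $a\in\NN^V$ let $G^a$ be the graph with $a_v$ copies of each vertex $v$, two copies being adjacent when their originals are. Then $a\in Q(G)$ if and only if $G^a$ has a perfect matching. The \emph{deficiency} of $a$ is
$$\df(a)=\min\{|r|\ |\ r\in\NN^V,\ a-r\in Q(G)\},$$
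and $D(a)$ is the union of the supports of the vectors $r$ that attain the minimum. Thus a maximum matching of $G^a$ misses $\df(a)$ vertices, and the vertices that can be missed are the copies of the elements of $D(a)$. For every edge $e$ the definition gives
\begin{equation}\label{mono}
\df(a+a_e)\leq\df(a), \quad\text{and equality implies } D(a)\subset D(a+a_e).
\end{equation}

We call $a$ \emph{critical} if $|a|\geq 3$ and $G^a$ is factor-critical, that is, $a-\one_v\in Q(G)$ for all $v\in\supp(a)$. The support of a critical vector induces a connected non-bipartite graph. A critical vector lies in $L$, since $(|a|-1)a=\sum_v a_v(a-\one_v)$. It remains critical when we add $a_e$ for an edge $e=\{u,v\}$ with $v\in\supp(a)$. Indeed, only the deletion of $u$ has to be checked, and $a+\one_v=(a-\one_z)+a_{\{v,z\}}$ for a neighbor $z\in\supp(a)$ of $v$.

A \emph{splitting} of $G$ is a pair $(A,U)$, where $A\subset V$ and $U$ is the union of some components $U_1,\dots,U_c$ of $G-A$, each with more than one vertex. We always denote by $T$ the set of isolated vertices of $G-A$, and by $C$ the complement of $A\cup U\cup T$. For $a\in\NN^V$ put $H_j=U_j\cap\supp(a)$ and consider the conditions
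\begin{enumerate}
\item[(i)] $a|_{U_j}$ is critical for every $j$,
\item[(ii)] $a|_C\in Q(G[C])$,
\item[(iii)] $a(Y)<a(N(Y)\cap T)+|\{j\ |\ N(Y)\cap H_j\neq\emptyset\}|$ for every nonempty $Y\subset A$,
\item[(iv)] $a(Y)\leq a(N(Y))$ for every $Y\subset T$.
\end{enumerate}

\begin{lem}\label{split}
{\rm (a)} If $a$ satisfies {\rm (i)--(iii)}, then
$$\df(a)=a(T)+c-a(A),\qquad D(a)=H_1\cup\dots\cup H_c\cup(T\cap\supp(a)),$$
and $A\subset N(D(a))$. Moreover $a\in L$ if and only if {\rm (iv)} holds, and in that case $\df(a)\leq c$.

{\rm (b)} Let $a\in\NN^V$ and $D=D(a)$. Then $(N(D)\setminus D,\ N(D)\cap D)$ is a splitting for which $a$ satisfies {\rm (i)--(iii)}, with $H_j=U_j$ for all $j$.
\end{lem}
\textbf{Proof.} (a) Deleting the copies of $A$ from $G^a$ leaves $a(T)+c$ odd components, namely the copies of the vertices of $T$ and one component over each $H_j$. So every matching misses at least $k=a(T)+c-a(A)$ vertices of these components. By (iii) and Hall's theorem, the copies of $A$ can be matched into distinct odd components, even if one prescribed component is forbidden. By (i) and (ii), such a matching extends to one that misses exactly $k$ vertices, among them any prescribed vertex of the forbidden component. This proves the two formulas. The inclusion $A\subset N(D(a))$ follows from (iii) for sets with one element.

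For $Y\subset T$ the inequality in (iv) holds for every $a_e$, and hence on $L$. Conversely, if (iv) holds, the copies of $T$ can be matched into the copies of $A$. Augmenting paths never uncover a vertex. Hence some matching of all the copies of $A$ into distinct odd components covers all the copies of $T$. It follows that $a$ is the sum of an element of $Q(G)$ and some of the critical vectors $a|_{U_j}$, so $a\in L$. Finally (iv) gives $a(T)\leq a(A)$, that is, $k\leq c$.

(b) Apply Theorem \ref{GE} to $G^a$. The $U_j$ are the components of $G[D]$ with more than one vertex, so (1) gives (i). By (2), $a$ vanishes on $T\setminus D$ and (ii) holds. If $a(Y)>0$, then (iii) follows from (3) applied to the set of all copies of $Y$. If $a(Y)=0$, it holds because $Y$ has a neighbor in $D$. \hfill $\square$

\section{Depth}

Throughout this section $G$ is connected and not bipartite. The smallest graph with an exceptional pair consists of two triangles joined by a path of length two. The product of the six vertices of the triangles lies in $M_0$ but not in $K[G]$. It generates $M_0/K[G]$, which is free over the polynomial ring in the six edges of the triangles. Each triangle thus contributes three to the depth of $K[G]$, and (\ref{exact}) contributes one more. In a general graph the following modules take the place of the triangles.

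\begin{defn}\label{F}
The module $F(G)$ is the span of the monomials $x^a$ such that $a$ is critical and $\supp(a)=V$.
\end{defn}

By the remarks on critical vectors, $F(G)$ is a submodule of $M_1$. It is not zero, since we may start from the indicator vector of an odd cycle and add edges until the support is $V$.

Let $a\in L$ have deficiency $k\geq1$, and let $(A,U)$ be its splitting from Lemma \ref{split}(b). We call $(k,A,U)$ the \emph{type} of $a$. Note that $c\geq k$ and $k\equiv|a| \pmod 2$. If $\Sigma$ is the set of all vectors of one type, we denote by $K[\Sigma]$ the space with basis $\{x^a\ |\ a\in\Sigma\}$. We let $y_e$ send $x^a$ to $x^{a+a_e}$ if $a+a_e\in\Sigma$, and to zero otherwise. Only types that occur are considered.

\begin{lem}\label{filtration}
{\rm (a)} The module $M_0/K[G]$ has a finite filtration whose factors are the $K[\Sigma]$ with $k$ even. The module $M_1/F(G)$ has one whose factors are the $K[\Sigma]$ with $k$ odd and $A\neq\emptyset$.

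{\rm (b)} For $a\in\Sigma$ we have $a+a_e\in\Sigma$ if and only if $e$ lies in some $U_j$, lies in $C$, or joins $A$ to $T$.

{\rm (c)} There is a module $M$ in the variables of the edges from $A$ to $T$ such that
$$K[\Sigma]\cong F(G[U_1])\otimes\dots\otimes F(G[U_c])\otimes K[G[C]]\otimes M.$$
\end{lem}
\textbf{Proof.} The set $\Sigma$ consists of the vectors that satisfy (i)--(iv), have $H_j=U_j$ for all $j$, and satisfy
\begin{equation}\label{level}
a(A)-a(T)=c-k.
\end{equation}
These conditions are necessary by Lemma \ref{split}. They are sufficient because, by part (a) of that Lemma, they give $a\in L$, $\df(a)=k$, $N(D(a))=A\cup U$ and $N(D(a))\cap D(a)=U$.

The edges listed in (b) preserve all these conditions. Every other edge meets $A$ and misses $T$, so it destroys (\ref{level}). This proves (b). Since $H_j=U_j$, conditions (iii), (iv) and (\ref{level}) involve only $a|_{A\cup T}$. Hence $\Sigma$ is a Cartesian product, and (c) follows.

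We have $A\cup U=N(D(a))$ and $U=N(D(a))\cap D(a)$. By (\ref{mono}), adding an edge to $a$ either preserves its type or increases
$$(-k,\ |A\cup U|,\ |U|)$$
lexicographically. Ordering the types by this vector, with ties broken arbitrarily, gives filtrations of $M_0/K[G]$ and $M_1$ with factors $K[\Sigma]$. If $A=\emptyset$, then $U=V$ because $G$ is connected and $c\geq 1$. In that case $k=1$ and $K[\Sigma]=F(G)$. This proves (a). \hfill $\square$

\medskip
The module $M$ is finitely generated, because the nonzero tensor product in (c) is. Let $g(G)$ be the length of a shortest odd cycle of $G$.

\begin{prop}\label{depthF}
We have $\depth F(G)\geq g(G)$.
\end{prop}
\textbf{Proof.} We use induction on $n$. Let $K[\Sigma]$ be a factor of $M_1/F(G)$, if there is one. Then $c\geq 1$, and $G[U_1]$ is a connected non-bipartite graph with fewer than $n$ vertices. By Lemma \ref{filtration}(c) and induction,
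$$\depth K[\Sigma]\geq\depth F(G[U_1])\geq g(G[U_1])\geq g(G).$$
Now (\ref{exact}) and (\ref{normal}) give $\depth F(G)\geq\min\{n,\ g(G)+1\}\geq g(G)$. \hfill $\square$

\medskip
The next Theorem proves the conjecture of \cite{HHKO}. The point is that a factor of $M_0/K[G]$ has even deficiency, and so contains at least two modules of the form $F(G[U_j])$.

\begin{thm}\label{depth}
Let $G$ be a connected non-bipartite graph on $n$ vertices. If $G$ has an exceptional pair, and $\lambda$ is the smallest total length of such a pair, then
$$\depth K[G]\geq\lambda+1.$$
Otherwise $\depth K[G]=n$. In particular $\depth K[G]\geq 7$ whenever $n\geq 7$.
\end{thm}
\textbf{Proof.} Let $K[\Sigma]$ be a factor of $M_0/K[G]$. Then $c\geq k\geq 2$. Since $U_1$ and $U_2$ are different components of $G-A$, shortest odd cycles of $G[U_1]$ and $G[U_2]$ form an exceptional pair. So if there is no exceptional pair, then $K[G]=M_0$, which has depth $n$. Otherwise Lemma \ref{filtration}(c) and Proposition \ref{depthF} give
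$$\depth K[\Sigma]\geq g(G[U_1])+g(G[U_2])\geq\lambda.$$
By (\ref{exact}) and (\ref{normal}), $\depth K[G]\geq\min\{n,\lambda+1\}$. Finally $n\geq\lambda+1$ because $G$ is connected, and $\lambda\geq 6$. \hfill $\square$

\medskip
The bound is attained for all even $\lambda\geq 6$ and all $n>\lambda$. Take two disjoint odd cycles of total length $\lambda$, choose a vertex on each, and join these two vertices by $n-\lambda$ paths of length two. For triangles these are graphs considered in \cite{HHKO}. There are no other odd cycles, so the only type with $k$ even has the two cycles as $U_1,U_2$ and the remaining vertices as $A$. Equation (\ref{level}) forces $a(A)=0$. Hence $M_0/K[G]$ has dimension and depth $\lambda$, and the exact sequence of local cohomology gives $\depth K[G]=\lambda+1$.

\section{Regularity Bounds}

Tatakis and Thoma proved that for $n\geq4$ the universal Gr\"obner basis of $I_G$ lies in degrees at most $n-2$, see \cite[Corollary 4.2]{TT}. We will bound all the syzygies, both in terms of $n$ and in terms of $\mat(G)$. For the second bound the filtration of section 3 is too fine. If $G$ is a triangle with many pendant edges at one vertex, then $\mat(G)=2$, while the generator of $F(G)$ has large degree. We therefore allow some vertices to be absent from the support.

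\begin{defn}
A marking of a graph $G$ consists of a set $X\subset V$ and some components of $G-X$ with an odd number of vertices, called petals. A subset of $V$ is full if it is obtained from $V$ by deleting at most one vertex from each petal different from $V$.
\end{defn}

An induced subgraph $G[W]$ is marked by $X\cap W$ and the petals contained in $W$. We put
$$\varphi(W)=|W|+|X\cap W|-(\text{number of petals contained in } W).$$
Thus a vertex of $X$ counts $2$, a petal $B\subset W$ counts $|B|-1$, and any other vertex counts $1$. The function $\varphi$ is nonnegative and additive over components. By Theorem \ref{TB}, the minimum of $\varphi(V)$ over all markings is $2\mat(G)$.

In the next two Lemmas $G$ is a connected non-bipartite marked graph. From now on $F(G)$ denotes the span of the $x^a$ such that $a$ is critical and has full support. This is a submodule of $M_1$, since a full set meets every edge. For $X=\emptyset$ it is the module of Definition \ref{F}.

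Let $a\in L$ have deficiency $k\geq 1$. Denote its splitting from Lemma \ref{split}(b) by $(A^0,H)$, and the components of $G[H]$ by $H_1,\dots,H_c$. We say that $H_j$ \emph{absorbs} a petal $B$ if
$$|B\setminus H_j|\leq 1,\qquad N(B)\cap X\cap H_j\neq\emptyset,\qquad N(B)\cap X\subset H_j\cup A^0.$$
A petal is absorbed by at most one $H_j$. Let $U_j$ be the union of $H_j$ and the petals it absorbs. Put $U=U_1\cup\dots\cup U_c$ and $A=A^0\setminus U$. We call $(k,A,U)$ the \emph{marked type} of $a$. Let $c_X$ be the number of sets $U_j$ that meet $X$.

\begin{lem}\label{marked}
Let $\Sigma\neq\emptyset$ be the set of vectors of marked type $(k,A,U)$. Then $(A,U)$ is a splitting with components $U_1,\dots,U_c$. The set $\Sigma$ consists of the vectors $a$ that satisfy {\rm (i)--(iv)} and {\rm (\ref{level})} and for which every $U_j\cap\supp(a)$ is full in $G[U_j]$. Parts {\rm (a)} and {\rm (b)} of Lemma \ref{filtration} hold for marked types.
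\end{lem}
\textbf{Proof.} Let $a\in\Sigma$, and let $u\in U_j\setminus H_j$ lie in the absorbed petal $B$. Then $u$ has a neighbor in $H_j$: by the connectedness of $B$ if $|B|>1$, and by the definition of absorption if $|B|=1$. Hence $u\in A^0$. All the neighbors of $u$ lie in $H_j\cup(X\cap A^0)$, so (iii) for the splitting $(A^0,H)$ and $Y=\{u\}$ gives $a_u=0$. Since $X\cap A^0\subset A$, the $U_j$ are components of $G-A$, and the other components are those of $G-A^0$. The stated conditions now follow from Lemma \ref{split}.

Conversely, let $a$ satisfy these conditions and put $H_j=U_j\cap\supp(a)$. Every vertex of $U_j$ has a neighbor in $H_j$. By Lemma \ref{split}(a), we have $a\in L$, $\df(a)=k$ and $N(D(a))=A\cup U$, and the $H_j$ are the components of $G[D(a)]$ with more than one vertex. Since $U_j$ is connected and $H_j$ is full in it, $H_j$ absorbs every petal properly contained in $U_j$. These petals cover $U_j\setminus H_j$. If $B$ is a petal not contained in $U_j$, then fullness gives
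$$B\cap H_j=B\cap U_j,\qquad X\cap H_j=X\cap U_j,\qquad X\cap A^0=X\cap A.$$
The same equalities hold for the vectors of $\Sigma$, for which $B$ is not absorbed by $H_j$. So it is not absorbed for $a$ either, and $a\in\Sigma$.

Part (b) of Lemma \ref{filtration} follows as before. So does the fact that $A=\emptyset$ only for the marked type with $K[\Sigma]=F(G)$. For part (a) it remains to show that adding an edge either preserves the marked type or increases
$$(-k,\ |A\cup U|,\ |X\cap U|,\ -c_X,\ |U|)$$
lexicographically. Suppose that $k$ is unchanged. By (\ref{mono}), the sets $A\cup U=N(D(a))$, $H$ and $X\cap U=X\cap H$ can only grow. Suppose that $A\cup U$ and $X\cap U$ are unchanged, and hence also $X\cap A^0$. Every old $H_j$ lies in a new one, so the partition of $X\cap H$ by the components can only become coarser. If $c_X$ is unchanged, so is this partition. Then absorbed petals stay absorbed, and $U$ can only grow. If $U$ is unchanged as well, the marked type is the same. \hfill $\square$

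\medskip
The module $K[\Sigma]$ need no longer be a tensor product, because (iii) depends on the supports $H_j$. We will choose a weight order that breaks it into tensor products indexed by trees. The perturbation in the proof is a variant of the one behind the strongly feasible trees of W. Cunningham \cite{Cu}. R. Aharoni, R. Holzman and Z. Jiang \cite{AHJ} use a perturbed linear program in a similar way to collapse complexes.

Let $\Gamma$ be the bipartite graph with left nodes $A\cup\{\rho\}$ and right nodes $T\cup J$, where $J=\{1,\dots,c\}$ and $\rho$ are new nodes. Its edges are the edges of $G$ from $A$ to $T$, the pairs $\{\rho,j\}$ for $j\in J$, and the pairs $\{v,j\}$ such that $v\in A$ has a neighbor in $U_j$. For a spanning tree $\tau$ of $\Gamma$, let $T_\tau$ be the set of nodes of $T$ that are not leaves of $\tau$. Let $q_\tau$ be the number of edges $\{v,j\}$ of $\tau$ such that $v\in X$ and $U_j$ meets $X$.

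\begin{lem}\label{tree}
For every marked type with $A\neq\emptyset$ there is a spanning tree $\tau$ of $\Gamma$ such that
$$\reg K[\Sigma]\leq\sum_{j=1}^c\reg F(G[U_j])+\reg K[G[C]]+\frac{c-k}{2}+|T_\tau|+q_\tau.$$
\end{lem}
\textbf{Proof.} \emph{First step: flows.} Let $a\in\NN^V$ satisfy (\ref{level}). An edge $\{v,j\}$ with $v\in A$ is \emph{available} if $v$ has a neighbor in $U_j\cap\supp(a)$. The other edges of $\Gamma$ are always available. Put $\epsilon=1/n$ and define demands
$$b_v=a_v+\epsilon\ \ (v\in A),\qquad b_t=a_t+\epsilon^2\ \ (t\in T),\qquad b_j=1-\epsilon\ \ (j\in J),$$
$$b_\rho=k+\epsilon^2|T|-\epsilon(|A|+c).$$
We have $\epsilon(|A|+c)<1$ and $\epsilon^2|T|<\epsilon$. The demands are positive, and the two sides have the same total. A \emph{flow} is a nonnegative function on the available edges whose sum at each node is the demand of that node. By the weighted form of Hall's theorem, a flow exists if and only if every set $Y$ of left nodes has demand at most that of its neighbors along available edges.

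We claim that a flow exists if and only if (iii) and (iv) hold. For nonempty $Y\subset A$, Hall's inequality is equivalent to the strict inequality of integers in (iii). If a flow exists and $Y\subset T$, then $a(Y)\leq b(N(Y))<a(N(Y))+1$, which is (iv). Finally assume (iv) and let $\rho\in Y$. Hall's inequality for $Y$ says that $b(Y')\leq b(A\setminus Y)$, where $Y'$ is the set of nodes of $T$ with no neighbor in $Y$. If $Y'\neq\emptyset$, then $N(Y')$ is a nonempty subset of $A\setminus Y$, and the inequality follows from (iv) and $\epsilon^2|T|<\epsilon$. This proves the claim.

For a nonempty set $Z$ of nodes with $\rho\notin Z$, the left demand minus the right demand of $Z$ is an integer plus
$$\sigma(Z)=\epsilon\,|Z\cap(A\cup J)|-\epsilon^2|Z\cap T|.$$
We have $-1<\sigma(Z)<0$ if $Z\subset T$, and $0<\sigma(Z)<1$ otherwise. So no such $Z$ is balanced, and the support of every flow is a connected spanning subgraph of $\Gamma$. The support of a vertex of the polytope of flows has no cycle. It is therefore a spanning tree.

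\emph{Second step: the weight order.} Give the edges of $\Gamma$ real costs that are linearly independent over $\mathbb{Q}$. For $a\in\Sigma$ the polytope of flows has rational vertices, so there is a unique cheapest flow. Let $\mu(a)$ be its cost and $\tau(a)$ its support. Call an edge of $\Gamma$ outside a spanning tree $\tau$ \emph{improving} if the alternating sum of the costs around the cycle it closes, starting from that edge, is negative. This depends only on $\tau$. By the optimality criterion of linear programming, a flow with support $\tau$ is cheapest if and only if no improving edge is available.

For an edge $e$ of $G$, let $w_e$ be its cost if it joins $A$ to $T$, and let $w_e=0$ otherwise. Let $a$ and $a+a_e$ lie in $\Sigma$. The cheapest flow of $a$, increased by one on $e$ if $e$ joins $A$ to $T$, is a flow of $a+a_e$. Hence
\begin{equation}\label{weight}
\mu(a+a_e)\leq\mu(a)+w_e.
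\end{equation}
If $e$ joins $A$ to $T$, equality holds if and only if $e\in\tau(a)$. If $e$ lies in $C$, equality always holds. If $e$ lies in some $U_j$, it holds if and only if no improving edge of $\tau(a)$ becomes available. In each case equality implies $\tau(a+a_e)=\tau(a)$.

Let $K[\Sigma]'$ have the same basis as $K[\Sigma]$, but let $y_ex^a=0$ also when (\ref{weight}) is strict. In the Koszul complex of $K[\Sigma]$, give the basis element $x^a\otimes y_{e_1}\wedge\dots\wedge y_{e_i}$ the weight $\mu(a)+w_{e_1}+\dots+w_{e_i}$. This defines a finite filtration in each multidegree, whose associated graded complex is the Koszul complex of $K[\Sigma]'$. Therefore $\reg K[\Sigma]\leq\reg K[\Sigma]'$. The module $K[\Sigma]'$ is the direct sum of the spans of the sets $\Sigma_\tau=\{a\in\Sigma\ |\ \tau(a)=\tau\}$.

\emph{Third step: the summands.} Fix $\tau$ with $\Sigma_\tau\neq\emptyset$ and root it at $\rho$. For $a$ satisfying (\ref{level}), there is a unique real function $f$ on the edges of $\tau$ that meets the demands. Let $f^0$ be the corresponding integer function for $\epsilon=0$. Consider a node $z\neq\rho$, and let $Z$ consist of $z$ and its descendants. On the edge from $z$ to its parent $p(z)$, the difference $f-f^0$ equals $\sigma(Z)$ if $z$ is a left node and $-\sigma(Z)$ if $z$ is a right node. So $f$ is positive if and only if $f^0\geq1$ on the parent edges of the nodes of $J\cup T_\tau$ and $f^0\geq 0$ on all other edges.

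The values of $f^0$ at a node $j\in J$ add up to $1$. If $f$ is positive, they are therefore $1$ on the parent edge and $0$ elsewhere, and $\rho$ has exactly $k$ children. It follows that $f$ is positive if and only if $a|_{A\cup T}$ is the sum of
$$h=\sum_{j\in J,\ p(j)\neq\rho}\one_{p(j)}+\sum_{t\in T_\tau}(\one_t+\one_{p(t)})$$
and a nonnegative integer combination of the $a_e$, where $e$ runs over the edges of $\tau$ from $A$ to $T$. These $a_e$ are linearly independent, and $|h|/2=(c-k)/2+|T_\tau|$.

By the first step and Lemma \ref{marked}, the span of $\Sigma_\tau$ is thus the tensor product of a free module of rank one over a polynomial ring, generated in degree $|h|/2$, of $K[G[C]]$, and of subquotients $F_j$ of the modules $F(G[U_j])$. The subquotient $F_j$ is defined by two kinds of conditions. The support must meet $N(v)\cap U_j$ for each edge $\{v,j\}$ of $\tau$ with $v\in A$, and it must miss $N(v)\cap U_j$ for each improving edge $\{v,j\}$ with $v\in A$. A condition of the first kind holds automatically if $v\notin X$, since $v$ then has no neighbor in a petal contained in $U_j$. It also holds automatically if $U_j\cap X=\emptyset$, since the support is then $U_j$. So at most $q_\tau$ conditions of the first kind remain in total.

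Now let $M$ be any module and $Y\subset V$, and let $M'$ be the submodule formed by the multidegrees $a$ with $a(Y)>0$. The Koszul complex of $M/M'$ on the variables of the edges that miss $Y$ is the part of the Koszul complex of $M$ in the multidegrees that vanish on $Y$. The other variables act as zero on $M/M'$. Hence $\reg M/M'\leq\reg M$, and $\reg M'\leq\reg M+1$ by (\ref{exact}). Imposing the conditions one at a time, we get
$$\sum_j\reg F_j\leq\sum_j\reg F(G[U_j])+q_\tau.$$
The Lemma follows by taking a summand of largest regularity. \hfill $\square$

\medskip
It remains to count vertices along the tree, as is done for the blocks of a walk in \cite[Proposition 4.1]{TT}.

\begin{prop}\label{count}
Let $G$ be any marked graph and put $\varphi=\varphi(V)$.

{\rm (a)} We have $\reg K[G]\leq\max\{0,\varphi-2\}$.

{\rm (b)} If $G$ is connected and not bipartite, and $V$ is not a petal, then $\reg F(G)\leq\varphi-3/2$.

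{\rm (c)} If $G$ is connected and $n\geq5$, then $\reg K[G]\leq n-3$.
\end{prop}
\textbf{Proof.} We use induction on $n$. Graphs without edges are trivial, and (a) for a disconnected graph follows by adding over the components. If $G$ is connected and bipartite, then $\reg K[G]\leq\mat(G)-1$ by \cite{HH}, which gives (a) and (c). So let $G$ be connected and not bipartite. Let $K[\Sigma]$ be a factor of $M_0/K[G]$ or of $M_1/F(G)$, and let $\tau$ be the tree from Lemma \ref{tree}. Since $A\neq\emptyset$, induction applies to $G[C]$ and to every $G[U_j]$.

\emph{First case: $X=\emptyset$.} Then $q_\tau=0$, $\reg F(G[U_j])\leq|U_j|-3/2$ and $\reg K[G[C]]\leq|C|$. Since $c\geq k$, Lemma \ref{tree} gives
$$\reg K[\Sigma]\leq n-|A|-c-k/2\leq n-1-3k/2.$$
Interior points of $L$ have positive coordinates, so (\ref{normal}) gives $\reg M_1\leq n/2$ and $\reg M_0\leq\lfloor n/2\rfloor$. By (\ref{exact}),
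$$\reg F(G)\leq n-3/2,\qquad \reg K[G]\leq\max\{\lfloor n/2\rfloor,\ n-3\}.$$
This proves (b). It also proves (c), which does not depend on the marking. Part (a) follows for $n\geq5$ because $\varphi\geq n-1$, and for $n=4$ because then $\varphi=4$. For $n=3$ the ring $K[G]$ is a polynomial ring.

\emph{Second case: $X\neq\emptyset$.} We first bound $\reg M_i$. Let $I$ be the set of vertices that are petals by themselves, and let $r$ be the number of the other petals. Then $\varphi\geq 2+2r$. Also $\varphi\geq4$, since either $|X|\geq 2$ or $G-X$ has an edge. The nonzero linear form $a(X)-a(I)$ is nonnegative on every $a_e$. So an interior point $a$ of $L$ has $a(X)\geq|I|+1$, and hence $|a|\geq n-|X|+|I|+1$. By (\ref{normal}),
$$\reg M_i\leq\frac{n+|X|-|I|-1}{2}=\frac{\varphi+r-1}{2}\leq\frac{3\varphi}{4}-1\leq\varphi-2.$$
The factors of $M_0/K[G]$ have $k\geq2$ and those of $M_1/F(G)$ have $k\geq 1$. By (\ref{exact}), both (a) and (b) will therefore follow from
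\begin{equation}\label{goal}
\reg K[\Sigma]\leq\varphi-2-k/2.
\end{equation}

Let $s$ be the number of petals that meet $A$, so that $s\leq|A\setminus X|$. Every other petal lies in one component of $G-A$. Hence
$$\varphi=\sum_j\varphi(U_j)+\varphi(C)+2|X\cap A|+(|A\setminus X|-s)+|T\setminus I|+|X\cap T|.$$
Let $c^*\geq c_X$ be the number of $U_j$ that are not petals. For these, $\reg F(G[U_j])\leq\varphi(U_j)-3/2$. If $U_j$ is a petal, then (b) for the empty marking gives $\reg F(G[U_j])\leq|U_j|-3/2=\varphi(U_j)-1/2$. Moreover $\reg K[G[C]]\leq\varphi(C)-\min\{2,\varphi(C)\}$. Substituting in Lemma \ref{tree}, we obtain $\reg K[\Sigma]\leq\varphi-k/2-S$, where
\begin{align*}
S={}&\bigl(c^*+2|X\cap A|-q_\tau-|T_\tau\cap I|\bigr)+(|A\setminus X|-s)\\
&+|X\cap T|+|T\setminus(I\cup T_\tau)|+\min\{2,\varphi(C)\}.
\end{align*}
The last four summands are nonnegative. We have to show that $S\geq2$.

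Suppose that $X\cap A\neq\emptyset$. Consider the forest that $\tau$ induces on $X\cap A$, on $T_\tau\cap I$ and on the $c_X$ nodes $j$ for which $U_j$ meets $X$. Each node of $T_\tau\cap I$ has at least two neighbors in $\tau$, all of them in $X\cap A$. A nonempty forest has fewer edges than nodes, so
$$q_\tau+2|T_\tau\cap I|\leq|X\cap A|+|T_\tau\cap I|+c_X-1.$$
The first summand of $S$ is then at least $|X\cap A|+1\geq2$.

Suppose now that $X\cap A=\emptyset$. Then $q_\tau=0$ and $T\cap I=\emptyset$, so
$$S=c^*+(|A|-s)+|X\cap T|+|T\setminus T_\tau|+\min\{2,\varphi(C)\}.$$
Assume that $S\leq1$. Then $X$ misses $C$, and $c_X+|X\cap T|=1$. So $X$ lies in a single component $Z$ of $G-A$, which is one of the $U_j$ or a vertex of $T$. It also follows that $c^*=c_X$, $|A|=s$, $T=T_\tau$ and $\varphi(C)=0$. In particular every $u\in A$ lies in a petal $B$ with $B\cap A=\{u\}$.

We claim that $B\setminus\{u\}\subset Z$. Otherwise some component $Z'$ of $G-A$ is contained in $B\setminus\{u\}$. If $Z'$ is one of the $U_j$, then $c^*>c_X$. If $Z'\subset C$, then $\varphi(C)>0$. If $Z'$ is a vertex of $T$, then its only neighbor is $u$, so it is a leaf of $\tau$. All three are excluded, which proves the claim.

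If $Z=U_j$, then for any vector of $\Sigma$ the full set $H_j$ contains $X$ and $B\setminus\{u\}$. So $H_j$ absorbs $B$, which contradicts $u\in A$. If $Z=X=\{t\}$, then every $u\in A$ is a petal by itself, and its only neighbor is $t$. No edge then leaves $U_1$, which contradicts the connectedness of $G$. Therefore $S\geq 2$, and (\ref{goal}) holds. \hfill $\square$

\medskip
The next Theorem answers the question of Herzog and Hibi.

\begin{thm}\label{reg}
For every graph $G$ with at least one edge,
$$\reg K[G]\leq2\mat(G)-2.$$
If $G$ is connected and has $n\geq5$ vertices, then also $\reg K[G]\leq n-3$, that is, $\reg I_G\leq n-2$.
\end{thm}
\textbf{Proof.} Choose $X$ attaining the minimum in Theorem \ref{TB}, and let the petals be all the components of $G-X$ with an odd number of vertices. Then $\varphi(V)=2\mat(G)\geq2$, and Proposition \ref{count} applies. \hfill $\square$

\medskip
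The Rees algebra of the edge ideal of $G$, with all its generators in degree one, is the toric ring of the graph obtained by joining a new vertex to every vertex of $G$. This raises the matching number by at most one. Herzog and Hibi \cite{HH2} bounded the regularity of the Rees algebra by $\mat(G)+1$ when it is normal. Theorem \ref{reg} gives a bound without that hypothesis.

\begin{cor}
The Rees algebra of the edge ideal of any graph $G$ has regularity at most $2\mat(G)$.
\end{cor}

Both inequalities of Theorem \ref{reg} are attained by the circuits of largest degree in \cite[Proposition 4.1]{TT}. For $n\geq5$ let $G$ consist of two triangles joined by a path of length $n-5$, where for $n=5$ the triangles share a vertex. It has $n$ vertices and $n+1$ edges, and $I_G$ is generated by one binomial of degree $n-2$. So $\reg K[G]=n-3$. For $n=2m+1$ the matching number is $m$ and the regularity is $2m-2$. A single edge gives the same equality for $m=1$. Hence, for every $m\geq1$, the largest regularity of the toric ring of a graph with matching number $m$ is exactly $2m-2$.

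\end{document}
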